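\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cA}{\mathcal{A}}

\title{\textbf{On the Deterministic Round Complexity of Maximal Independent Set:
Sublogarithmic Dependence on the Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the LOCAL model, the vertices of a graph exchange messages with their
neighbors in synchronous rounds. We study how many rounds a deterministic
algorithm needs in order to compute a maximal independent set (MIS). For graphs
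with $n$ vertices and maximum degree $\Delta$, the best polylogarithmic bounds
in the literature are $O(\log^2\Delta\cdot\log n)$ and $\Ot(\log^{5/3}n)$, where
$\Ot$ hides factors polynomial in $\log\log n$.

We give a deterministic algorithm that uses
$\Ot\big(\log^{2/3}\Delta\cdot(\log n+\log^2\Delta)\big)$ rounds. For
$\Delta\le 2^{\sqrt{\log n}}$ this is $\Ot(\log^{2/3}\Delta\cdot\log n)$, which
is at most $\Ot(\log^{4/3}n)$. The main tool is a deterministic vertex sampler
that is computed once and remains useful however few vertices are still
undecided, as long as their degrees have not been halved.
\end{abstract}

\section{Introduction}

The processors of a large network often have to reach compatible decisions while
each of them sees only its own surroundings. The LOCAL model of
Linial~\cite{Lin92} isolates this difficulty. Messages and local computation are
free, and the only cost is the number of communication rounds. The standard
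benchmark in this model is \emph{maximal independent set} (MIS): choose a set of
pairwise non-adjacent vertices such that every other vertex has a chosen
neighbor. Maximal matching and $(\Delta+1)$-coloring both reduce to it.

With randomness, $O(\log n)$ rounds suffice~\cite{ABI86,Lub86}. Whether a
deterministic algorithm can come close to this is a long-standing question. The
best bound in terms of $n$ alone is $\Ot(\log^{5/3}n)$, due to Ghaffari and
Grunau~\cite{GG24}. Faour et al.~\cite{FGGKR23} give a bound of
$O(\log^2\Delta\cdot\log n)$, which is better when $\log\Delta$ is sufficiently
below $\log^{1/3}n$. The best lower bound is
$\Omega(\log n/\log\log n)$~\cite{BBHORS21}.

The factor $\log^2\Delta$ has a clear origin. A phase of the randomized
algorithm marks each vertex with probability about $1/\Delta$. The deterministic
algorithm of~\cite{FGGKR23} rounds these probabilities in $\log\Delta$ steps,
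and spends $\log\Delta$ rounds on each step so that the errors do not
accumulate. It repeats this work in each of $\log n$ phases. It is natural to
ask whether most of the work can be done in advance, before it is known which
vertices will be left. Brandt, Latypov and Schneider~\cite{BLS26} recently showed
that this is possible for maximal matching, which they solve in $\Ot(\log n)$
rounds. Their argument relies on every remaining vertex making logarithmically
many random choices. For MIS, the marked set is far smaller than the set of
remaining vertices, and the argument does not apply.

In this work we show that much of the work can be done in advance for MIS as
well.

\subsection{Our Contributions}

In Section~\ref{sec:mis} we prove our main result.

\begin{theorem}\label{thm:main}
There is a deterministic LOCAL algorithm that computes an MIS of any $n$-vertex
graph of maximum degree at most $\Delta$ in
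$\Ot\big(\log^{2/3}\Delta\cdot(\log n+\log^2\Delta)\big)$ rounds.
\end{theorem}

\begin{corollary}\label{cor:main}
If $\Delta\le 2^{\sqrt{\log n}}$, then an MIS can be computed deterministically
in $\Ot(\log^{2/3}\Delta\cdot\log n)$ rounds, and in particular in
$\Ot(\log^{4/3}n)$ rounds.
\end{corollary}

To compare the bounds, let $\log\Delta=\log^\gamma n$. For $0<\gamma\le 1/2$,
the exponent of $\log n$ drops from $\min\{1+2\gamma,\,5/3\}$ to $1+2\gamma/3$.
The improvement is polynomial in $\log n$ for every fixed $0<\gamma<5/8$. We do
not improve the bound $\Ot(\log^{5/3}n)$ for unrestricted degrees, and we do not
decide whether $\Ot(\log n)$ rounds always suffice.

Theorem~\ref{thm:main} is derived from the following statement about a single
degree scale, which we prove in Section~\ref{sec:halve}. Here and throughout,
$b=\lceil\log\Delta\rceil$.

\begin{theorem}\label{thm:halve}
Let $D\le 2^b$ be a power of two, let $H$ be a graph of maximum degree at most
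$D$, let $U$ be a set of vertices whose degrees exceed $D/2$, and let $t\ge1$.
An independent set $I$ of $H$ with the following property can be computed
deterministically in
\[
\Ot\big(b^{-1/3}\log n+t\,b^{2/3}+b\big)
\]
rounds. After $I$ and its neighbors are deleted, at most $2^{-t}|U|$ vertices of
$U$ remain with degree greater than $D/2$.
\end{theorem}

The term that contains $\log n$ is paid only once, regardless of $t$.

\subsection{Overview of our Techniques}

Call the remaining high-degree vertices of $U$ \emph{clients}. In each phase we
want a sample of the remaining vertices, of density $K/D$, that is adjacent to
many clients and is not much denser than a random sample would be. Such a sample
can be rounded, in about $\log^2K$ rounds, to an independent set that dominates
a constant fraction of the clients.

In Section~\ref{sec:sampler} we prepare the samples. Every vertex $z$ fixes a
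pseudorandom coloring of the vertices around it with $D/K$ colors. A sample is
specified by a small set of \emph{leaders}, each of which chooses one color. We
cannot afford a union bound over all possible sets of remaining vertices. We
therefore prove only an \emph{upper} bound: no sample has much more than its
fair share of the neighborhood of any small set. This bound does not refer to the
remaining vertices, and deleting vertices cannot violate it. The corresponding
lower bound is obtained at run time, when each leader chooses the color that is
currently most useful. The colorings are selected with the universal table
method of~\cite{BLS26}. We inspect neighborhoods of radius only about
$(\log n)/\kappa$. This increases the error term by a factor $2^\kappa$, which we
absorb by taking $K=2^{O(\kappa)}\log n$.

The error term is proportional to the number of leaders, so this number has to
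decrease together with the number of clients. In Section~\ref{sec:leaders} we
show how to choose new leaders in $\Ot(b)$ rounds. This is needed only once every
$O(\kappa)$ phases, and the colorings do not have to be recomputed.

In Section~\ref{sec:halve} we show that the upper bound suffices. If a sample
were too dense, or concentrated on few clients, then a few random vertices of the
offending set would have a neighborhood that violates the bound. With
$\kappa\approx b^{1/3}$, the amortized cost of a phase is
$\Ot(\kappa^2+b/\kappa)=\Ot(b^{2/3})$.

Completing the $b$ degree scales one after the other would take $b\log n$ phases.
In Section~\ref{sec:mis} we process all scales at the same time, in non-adjacent
parts of the graph. A weighted count of the remaining vertices shows that
$O(\log n+b^2)$ phases and $O(b)$ computations of the colorings are enough.

\subsection{Related Work}

For many years the best deterministic bound for MIS was
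$2^{O(\sqrt{\log n})}$~\cite{PS96}. Rozho\v{n} and Ghaffari~\cite{RG20} gave the
first polylogarithmic bound, by means of network decomposition. Faour et
al.~\cite{FGGKR23} obtained $O(\log^2\Delta\cdot\log n)$ by local rounding, and
we use their rounding lemma as a black box. Ghaffari and Grunau combined rounding
with clustering to obtain $\Ot(\log^2n)$~\cite{GG23} and then
$\Ot(\log^{5/3}n)$~\cite{GG24}. For very small degrees, the bound
$O(\Delta+\log^*n)$ of Barenboim, Elkin and Kuhn~\cite{BEK14} is better than all
of these. Balliu et al.~\cite{BBHORS21} show that deterministic algorithms need
$\Omega(\min\{\Delta,\log n/\log\log n\})$ rounds. Hence the factor $\log n$ in
Corollary~\ref{cor:main} is necessary up to $\poly(\log\log n)$ factors whenever
$\Delta\ge\log n$. Khoury and Schild~\cite{KS26} recently proved a lower bound of
$\Omega(\log n/\log\log n)$ for randomized algorithms as well.

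The work closest to ours in technique is that of Brandt, Latypov and
Schneider~\cite{BLS26}. They give every identifier a table of polynomially many
random candidates, and each vertex discards a maximal family of disjoint bad
selections in its neighborhood. Claim~\ref{cl:table} and the selection step that
follows it are their argument, applied to a different property. Our leader
selection follows the approach of Ghaffari and Grunau~\cite{GG24}, who use
pipelined sampling with polynomial slack to compute ruling sets of radius
$O(\log\log n)$. We include a proof of the version that we need. We also use the
cover construction of Awerbuch and Peleg~\cite{AP90} and the pairwise analysis of
Luby~\cite{Lub86}. Representing a large set by the neighborhood of a few vertices
is in the spirit of Kleitman and Winston~\cite{KW82}, and halving the degree in
stages is common in randomized MIS algorithms (e.g.,~\cite{BEPS16}).

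\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and logarithms are binary. In a graph $H$,
$\Gamma(Y)$ is the set of vertices that have a neighbor in $Y$, and $d_Y(u)$ is
the number of neighbors of $u$ in $Y$.

\paragraph{The model.}
Vertices have distinct identifiers in $[N]$, where $N=\poly(n)$, and we identify
a vertex with its identifier. All vertices know $N$ and an upper bound $\Delta$
on the degrees, with $2\le\Delta\le N$. In every round, each vertex performs
arbitrary computation and sends messages of arbitrary length to its neighbors.
We set $L=\log N$. The notation $\Ot$ hides factors polynomial in $\log\log N$.
Since $b\le L+1$, it also hides factors polynomial in $\log b$. We fix the
parameters
\begin{equation}\label{eq:param}
\kappa=\lceil b^{1/3}+16\log b+200\rceil,\qquad
\beta=2\lceil 12\log b\rceil+1,\qquad X=9L\cdot2^{\kappa}.
\end{equation}
Thus $\kappa=\Theta(b^{1/3})$ and $\beta=\Ot(1)$.

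\paragraph{Local rounding.}
Let $F$ be a multigraph with a variable $x_u$ at each vertex. A \emph{pairwise
function} on $F$ has the form
\[
\sum_{u\in V(F)}(\alpha_u+\alpha'_ux_u)+\sum_{uw\in E(F)}\alpha_{uw}x_ux_w,
\]
where each coefficient is nonnegative and known to the vertices that it concerns.
The only external result that we need is the following two-label case of the
rounding lemma of Faour et al.

\begin{lemma}[\cite{FGGKR23}]\label{lem:round}
Let $f$ and $c$ be pairwise functions on a multigraph $F$ with identifiers in
$[N]$. Let $x$ be the vector all of whose entries equal $\lambda\in(0,1/2]$, and
suppose that $c(x)\le f(x)/2$. Then a vector $y\in\{0,1\}^{V(F)}$ with
\[
f(y)-c(y)\ge 0.9\,\big(f(x)-c(x)\big)
\]
can be computed deterministically in
$O(\log^2(1/\lambda)+\log(1/\lambda)\log^*N)$ rounds on $F$.
\end{lemma}

If the edges of $F$ join vertices at distance at most $r$ in the network, then a
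round on $F$ takes $O(r)$ rounds.

\section{A Sampler That Survives Deletions}\label{sec:sampler}

Fix a graph $H$ and an integer $q\in[N]$, and let $p=1/q$.

\begin{definition}[Plan, sample]
A \emph{plan} is a sequence $\pi=((z_1,c_1),\dots,(z_k,c_k))$ of distinct vertices
$z_i$, called \emph{leaders}, with colors $c_i\in[q]$. We write $|\pi|=k$. A
vertex $u$ is \emph{governed} by the first leader in the sequence that is within
distance $\beta$ of $u$, if there is one. Given a coloring $\chi_z:[N]\to[q]$ for
each vertex $z$, the \emph{sample} $S(\pi)$ consists of the vertices $u$ that are
governed by some $z_i$ and satisfy $\chi_{z_i}(u)=c_i$.
\end{definition}

\begin{theorem}\label{thm:sampler}
In $O(\beta(1+L/\kappa))$ rounds, every vertex $z$ of $H$ can deterministically
compute a coloring $\chi_z$ such that for every plan $\pi$ and all
$Y_1,Y_2\subseteq V(H)$,
\begin{equation}\label{eq:fair}
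|S(\pi)\cap\Gamma(Y_1)\cap\Gamma(Y_2)|\le
2p\,|\Gamma(Y_1)\cap\Gamma(Y_2)|+X\big(|\pi|+|Y_1|+|Y_2|\big).
\end{equation}
\end{theorem}

Before proving the theorem we introduce the objects that the vertices examine. A
\emph{table} contains a coloring $\chi_{z,e}:[N]\to[q]$ for every \emph{entry}
$(z,e)\in[N]\times[N^3]$. A \emph{test} $\tau$ in $H$ consists of a plan $\pi$, a
nonempty subset of its leaders called the \emph{core}, an entry $(z,e_z)$ for each
leader $z$ in the core, and two sets $Y_1,Y_2\subseteq V(H)$. Its size is
$|\tau|=|\pi|+|Y_1|+|Y_2|$. Let $A_\tau$ be the set of vertices in
$\Gamma(Y_1)\cap\Gamma(Y_2)$ that are governed by a leader in the core. A vertex
$u\in A_\tau$ that is governed by $z$ is \emph{sampled} if $\chi_{z,e_z}(u)$ is
the color of $z$ in $\pi$. The test \emph{fails} if more than
$2p|A_\tau|+9L|\tau|$ vertices of $A_\tau$ are sampled. Two tests are
\emph{disjoint} if they have no entry in common.

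\begin{claim}\label{cl:table}
There is a table, depending only on $N$, $q$ and $\beta$, for which no graph with
vertex set contained in $[N]$ has $N^2$ pairwise disjoint failed tests.
\end{claim}

\begin{proof}
Choose all values $\chi_{z,e}(u)$ uniformly and independently. Fix $H$ and
$\tau$. The set $A_\tau$ does not depend on the table, so the number $\xi$ of
sampled vertices is binomial, and
$\mathbb{E}[2^\xi]=(1+p)^{|A_\tau|}\le 2^{2p|A_\tau|}$. By Markov's inequality,
$\tau$ fails with probability at most $N^{-9|\tau|}$.

A test of size $s$ can be written as a list of $s$ items. Each item specifies a
role (core leader, other leader, member of $Y_1$, or member of $Y_2$), a vertex,
an index in $[N^3]$ and a color. Hence there are at most $(4N^5)^s$ such tests,
and the failure probabilities of all tests in $H$ sum to at most
$\sum_{s\ge1}(4/N^4)^s\le 1/3$. Pairwise disjoint tests fail independently.
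Therefore $H$ has $N^2$ pairwise disjoint failed tests with probability at most
$3^{-N^2}$. There are at most $2^{N^2}$ graphs to consider, and the claim follows
from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
All vertices compute the lexicographically first table that satisfies
Claim~\ref{cl:table}. This needs no communication. Let
$R=4\beta(\lceil\log(3N)/\kappa\rceil+1)+2\beta$. A test is \emph{near} a vertex
$w$ if its leaders and the members of its sets $Y_1,Y_2$ are all within distance
$R$ of $w$. Whether such a test fails is determined by the ball of radius
$R+\beta$ around $w$.

\paragraph{Choosing the colorings.}
Each vertex $w$ collects this ball and finds a maximal family of pairwise
disjoint failed tests near $w$. It \emph{discards} every entry $(z,e)$ that these
tests use, and informs $z$. The family has fewer than $N^2$ members, and each
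member uses at most one entry of $z$. So fewer than $N^3$ entries of $z$ are
discarded by all vertices together. Vertex $z$ chooses an entry $(z,e)$ that was
not discarded and sets $\chi_z=\chi_{z,e}$. This takes $O(R)$ rounds. By
maximality, a test that is near some vertex and uses only chosen entries does not
fail.

\paragraph{Splitting an arbitrary plan.}
Fix $\pi$, $Y_1$ and $Y_2$. Let $J$ be the disjoint union of $Y_1$, $Y_2$ and the
set of leaders, so that $|J|=|\pi|+|Y_1|+|Y_2|\le3N$. For a set $Z$ of leaders,
let $J(Z)$ be the set of members of $J$ within distance $2\beta$ of $Z$. Note that
$J(Z)$ contains $Z$.

We partition the leaders into groups; this is done only in the analysis. Take a
leader $z_0$ that is not yet in a group, and let $Z_0=\{z_0\}$. Let $Z_{i+1}$
consist of all leaders $z$ that are not yet in a group and satisfy
$J(\{z\})\cap J(Z_i)\neq\emptyset$. Stop at the first $i$ for which
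$|J(Z_{i+1})|\le2^\kappa|J(Z_i)|$. As $|J|\le 3N$, we have
$i\le\log(3N)/\kappa$. Make $Z_{i+1}$ a group, call $J(Z_i)$ its \emph{kernel},
and repeat. For every leader $z$ that is left, $J(\{z\})$ is disjoint from this
kernel. The kernels are therefore pairwise disjoint, and
\begin{equation}\label{eq:cover}
\sum_{\text{groups }Z}|J(Z)|\le 2^\kappa|J|.
\end{equation}

For a group $Z$, let $\tau_Z$ be the test that is obtained by restricting $\pi$,
$Y_1$ and $Y_2$ to $J(Z)$, with core $Z$ and with the chosen entries. Every member
of $Z=Z_{i+1}$ is within distance $4\beta(i+1)$ of $z_0$. Hence $\tau_Z$ is near
$z_0$, and it does not fail.

Suppose that $u$ is within distance $\beta$ of $Z$. Then $J(Z)$ contains all
leaders within distance $\beta$ of $u$, and all neighbors of $u$ in $Y_1$ and in
$Y_2$. It follows that $A_{\tau_Z}$ is exactly the set of vertices in
$\Gamma(Y_1)\cap\Gamma(Y_2)$ that are governed by a member of $Z$ under $\pi$, and
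that its sampled vertices are those in $S(\pi)$. Thus
\[
|S(\pi)\cap A_{\tau_Z}|\le 2p|A_{\tau_Z}|+9L|J(Z)|.
\]
The sets $A_{\tau_Z}$ are disjoint and cover
$S(\pi)\cap\Gamma(Y_1)\cap\Gamma(Y_2)$. Summing over the groups and
using~\eqref{eq:cover} gives~\eqref{eq:fair}.
\end{proof}

\section{Choosing Leaders}\label{sec:leaders}

We begin with a hitting set lemma. The vertices do not know the sizes of the sets
involved, so the lemma is stated in terms of a common upper bound $M$ that the
algorithm never uses.

\begin{lemma}\label{lem:hit}
Let $g\ge1$ be an integer, let $(1000g)^8\le m\le 2^g$, and let $\nu>0$. Consider
a bipartite graph with sides $A$ and $B$ in which every vertex of $A$ has at least
$m$ neighbors. Given $g$, $m$ and $\nu$, a set $B'\subseteq B$ with the following
property can be computed deterministically in
$O(g\log g\cdot(\log g+\log^*N))$ rounds. For every $M\ge\max\{|A|,\nu|B|\}$, we
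have $\nu|B'|\le m^{-1/4}M$, and at most $2^{-g}M$ vertices of $A$ have no
neighbor in $B'$.
\end{lemma}

\begin{proof}
Set $T=16g$, $P=(25T)^2$, $\lambda=1/(2P)$ and
$h=\lfloor\log m/\log(6P)\rfloor$. Then $m\ge(6P)^4$. For $0\le i\le h$ and
$s\ge0$ let
\[
m_i=(6P)^{h-i},\qquad \sigma_i=\frac{M}{\nu P^{i/2}},\qquad
\alpha_{i,s}=24^i\Big(\frac{11}{12}\Big)^sM,\qquad
\eta_{i,s}=\frac{\alpha_{i,s}}{48\lambda\sigma_i}.
\]
Note that $\eta_{i,s}$ does not depend on $M$.

We maintain growing sets $B_0,\dots,B_h\subseteq B$ and a partition
$A_0,\dots,A_h$ of $A$, such that every vertex of $A_i$ has at least $m_i$
neighbors in $B_i$. Initially $A_0=A$, $B_0=B$, and the other sets are empty. In
step $s=0,\dots,T-1$ we do the following for all $i<h$ in parallel, using the sets
as they are at the start of the step.

Each vertex of $A_i$ divides $m_i$ of its neighbors in $B_i$ into $k=6m_{i+1}$
groups of size $P$. Let $\mathcal G$ be the multiset of all these groups. With
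$\eta=\eta_{i,s}$, define
\[
f(x)=\frac1k\sum_{C\in\mathcal G}\sum_{u\in C}x_u+2\eta\lambda|B_i|,\qquad
c(x)=\frac1k\sum_{C\in\mathcal G}\sum_{\{u,w\}\subseteq C}x_ux_w
+\eta\sum_{u\in B_i}x_u .
\]
When all variables equal $\lambda$, we have $f=|A_i|/2+2\eta\lambda|B_i|$ and
$c\le|A_i|/8+\eta\lambda|B_i|$. Apply Lemma~\ref{lem:round}, and let
$S\subseteq B_i$ be the support of its output. Add $S$ to $B_{i+1}$. Every vertex
of $A_i$ for which $S$ meets at least $k/6$ of its groups moves to $A_{i+1}$. At
the end we output $B'=B_h$.

We show by induction that after $s$ steps,
\[
|A_i|\le\alpha_{i,s}\quad(0\le i<h),\qquad
|B_i|\le\frac sT\,\sigma_i\quad(1\le i\le h).
\]
Also $|B_0|\le\sigma_0$, so $|B_i|\le\sigma_i$ holds for all $i$. Consider a step
and an index $i<h$, and write $\alpha=\alpha_{i,s}$. Let $\theta\le|A_i|$ be the
number of groups that $S$ meets, divided by $k$. Since $j-\binom j2\le\min\{j,1\}$
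for all integers $j\ge0$, Lemma~\ref{lem:round} gives
$\theta+2\eta\lambda|B_i|-\eta|S|\ge 0.9\cdot\frac38|A_i|\ge|A_i|/3$. As
$2\eta\lambda|B_i|\le\alpha/24$, we obtain
\[
\theta-\eta|S|\ge |A_i|/3-\alpha/24 .
\]
This has two consequences. First, $\eta|S|\le25\alpha/24$, and hence
$|S|\le50\lambda\sigma_i=\sigma_{i+1}/T$. Second, at least
$\theta-|A_i|/6\ge|A_i|/6-\alpha/24$ vertices leave $A_i$. At most $\alpha/24$
vertices enter it from $A_{i-1}$. Its new size is therefore at most
$(\frac56+\frac1{24}+\frac1{24})\alpha=\alpha_{i,s+1}$, which completes the
induction.

Every vertex of $A_h$ has a neighbor in $B'$. The number of other vertices of $A$
is at most $24^h(11/12)^{16g}M\le2^g\cdot2^{-2g}M$. Finally,
$P^{h/2}\ge(6P)^{h/3}\ge(m/(6P))^{1/3}\ge m^{1/4}$, and so
$\nu|B'|\le\nu\sigma_h\le m^{-1/4}M$.
\end{proof}

\begin{lemma}\label{lem:leaders}
Suppose that $\kappa\le b$. Let $H$ have maximum degree at most $D\le2^b$, let
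$U\subseteq V(H)$, and let $1\le a\le D$. A set $Z$ with $|Z|\le2^\kappa|U|/a$ and
the following property can be computed deterministically in $\Ot(b)$ rounds. At
most $2^{-2\kappa}D|U|/a$ vertices $u$ with $d_U(u)\ge a$ are at distance greater
than $\beta$ from $Z$.
\end{lemma}

\begin{proof}
Let $A_0=\{u:d_U(u)\ge a\}$ and $M=D|U|/a$, so that $|A_0|\le M$. Let $Z_0=U$ and
$s_r=(15/16)^r\log a$. We construct sets $Z_r$ and $A_r\subseteq A_0$ such that
$|Z_r|\le2^{s_r}|U|/a$ and every vertex of $A_r$ is within distance $2r+1$ of
$Z_r$. Both properties hold for $r=0$. We output $Z_r$ as soon as $s_r\le\kappa$.
This happens for some $r\le\lceil12\log b\rceil$, so $2r+1\le\beta$.

Suppose that $s=s_r>\kappa$, and let $m=2^{s/2}$. Every vertex of $U$ within
distance $2r+2$ of $Z_r$ votes for a closest member of $Z_r$. Call a member of
$Z_r$ \emph{popular} if it receives more than $a/m$ votes. There are at most
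$2^{s/2}|U|/a$ popular members. For $u\in A_r$, all neighbors of $u$ in $U$ vote.
Let $V(u)$ be the set of members for which they vote. These members are within
distance $2r+3$ of $u$. If $|V(u)|<m$, then one of them is popular.

Join each of the remaining vertices $u\in A_r$ to the members of $V(u)$, and apply
Lemma~\ref{lem:hit} to this bipartite graph, with $B=Z_r$, $g=3b$ and
$\nu=D/2^s$. The hypotheses hold: we have $\nu|Z_r|\le M$, and~\eqref{eq:param}
gives $(3000b)^8\le2^{\kappa/2}\le m\le2^g$. We obtain a set $B'$ with
$|B'|\le2^{7s/8}|U|/a$ that misses at most $2^{-3b}M$ of the sets $V(u)$. Remove
the corresponding vertices $u$ from $A_r$ to obtain $A_{r+1}$, and let $Z_{r+1}$
consist of $B'$ and the popular members. Since $s\ge16$, we have
$2^{7s/8}+2^{s/2}\le2^{15s/16}$. Both properties therefore hold for $r+1$.

In total at most $\lceil12\log b\rceil2^{-3b}M\le2^{-2\kappa}M$ vertices are
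removed from $A_0$. There are $O(\log b)$ applications of Lemma~\ref{lem:hit}, and
each of their rounds takes $O(\beta)$ rounds in $H$.
\end{proof}

\section{Halving the Degree}\label{sec:halve}

In this section we prove Theorem~\ref{thm:halve}. The set $I$ is initially empty
and grows in \emph{phases}. A vertex is \emph{live} if it is neither in $I$ nor
adjacent to $I$. A \emph{client} is a live vertex of the given set that has more
than $D/2$ live neighbors. From now on, $U$ denotes the current set of clients; it
can only shrink. Vertices that are not live continue to relay messages and may
serve as leaders, and all distances are measured in $H$.

Let $\cA=\{1,2,4,\dots,D\}$, so that $|\cA|\le b+1$. A \emph{candidate} is a live
vertex $u$ with $d_U(u)\ge1$. Its \emph{level} $\lev(u)$ is the largest $a\in\cA$
with $a\le d_U(u)$. By the definition of a client,
\begin{equation}\label{eq:total}
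\sum_{\text{candidates }u}d_U(u)\ge D|U|/2 .
\end{equation}

\subsection{Rounding a Sample}

\begin{definition}[Good pair]
Let $S$ be a set of candidates and let $m\ge1$. A vertex $u\in S$ is
\emph{crowded} if it has at least $m$ neighbors in $S$ of level at least
$\lev(u)$. A client is \emph{overloaded} if it has at least $m$ neighbors in $S$.
A pair $(u,v)\in S\times U$ of adjacent vertices is \emph{good} if $u$ is not
crowded and $v$ is not overloaded.
\end{definition}

\begin{lemma}\label{lem:luby}
Suppose that there are $Q'$ good pairs. Then an independent subset of $S$ that is
adjacent to at least $Q'/(9m)$ clients can be computed in
$O(\log^2(4m)+\log(4m)\log^*N)$ rounds.
\end{lemma}

\begin{proof}
Introduce a variable for each vertex of $S$, and let
\[
f(x)=\sum_{(u,v)\text{ good}}x_u,\qquad
c(x)=\sum_{(u,v)\text{ good}}x_u\Bigg(
\sum_{\substack{w\in S\cap\Gamma(\{v\})\\ w\ne u}}x_w+
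\sum_{\substack{w\in S\cap\Gamma(\{u\})\\ \lev(w)\ge\lev(u)}}x_w\Bigg).
\]
Each of the two inner sums has fewer than $m$ terms. When all variables equal
$\lambda=1/(4m)$, we therefore have $f=\lambda Q'$ and $c\le f/2$.
Lemma~\ref{lem:round} gives an integral $y$ with
$f(y)-c(y)\ge0.45\lambda Q'\ge Q'/(9m)$.

Output every $u$ with $y_u=1$ that has no neighbor $w$ with $y_w=1$ and
$\lev(w)\ge\lev(u)$. This set is independent. Consider the contribution of a good
pair $(u,v)$ to $f(y)-c(y)$. It is at most $1$, and it is positive only if $u$ is
output and $u$ is the only neighbor of $v$ in the support of $y$. Hence
$f(y)-c(y)$ is at most the number of clients that have a neighbor in the output.
\end{proof}

\subsection{Finding a Sample}

Let $K_0=2^{3\kappa}X$. In this subsection we assume that $D\ge K_0$, which implies
$\kappa\le b$. Let $q=\lfloor D/K_0\rfloor$, $p=1/q$ and $K=pD$. Then
$K_0\le K\le2K_0$, and in particular $K\ge(b+1)X$. We assume that the colorings of
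Theorem~\ref{thm:sampler} have been computed for $H$ and $q$.

Suppose that we are given a set $Z_a\subseteq V(H)$ for each $a\in\cA$. A
candidate $u$ is \emph{eligible} if it is within distance $\beta$ of
$Z_{\lev(u)}$. The quality of these sets is measured by
\[
\Lambda=\sum_{\text{ineligible candidates }u}d_U(u)
\qquad\text{and}\qquad \zeta=\sum_{a\in\cA}a|Z_a| .
\]

\begin{lemma}\label{lem:phase}
There is a phase that takes $\Ot(\kappa^2)$ rounds and leaves at most
$(1-2^{-13})|U|+\Lambda/D+X\zeta/K$ clients.
\end{lemma}

We first describe the sample. Let $Z_{\ge a}=\bigcup_{a'\ge a}Z_{a'}$, and note
that $\sum_{a\in\cA}a|Z_{\ge a}|\le2\zeta$. The leaders are the members of
$Z_{\ge1}$. We order them so that each $Z_{\ge a}$ is a prefix, and break ties by
identifier. Each leader $z$ considers the eligible candidates that it governs, and
chooses the color of $\chi_z$ on which the sum of their values $d_U(u)$ is largest.
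This defines a plan $\pi$ and takes $O(\beta)$ rounds. Let $S$ be the set of
eligible candidates in $S(\pi)$, and let $S_{\ge a}=\{u\in S:\lev(u)\ge a\}$.
By~\eqref{eq:total} and the choice of the colors, the number $Q$ of adjacent pairs
in $S\times U$ satisfies
\begin{equation}\label{eq:Q}
Q=\sum_{u\in S}d_U(u)\ge p\,(D|U|/2-\Lambda).
\end{equation}

\begin{claim}\label{cl:mix}
For every $B\subseteq V(H)$, every $a\in\cA$ and every real $r\ge1$,
\[
|\{u\in S_{\ge a}:d_B(u)\ge r\}|\le
6p\sum_{u\in V(H)}\min\Big\{1,\frac{d_B(u)^2}{r^2}\Big\}
+\frac{6X|B|}{r}+3X|Z_{\ge a}| .
\]
\end{claim}

\begin{proof}
Let $\pi_a$ be the prefix of $\pi$ whose leaders are $Z_{\ge a}$. Every vertex of
$S_{\ge a}$ is within distance $\beta$ of $Z_{\ge a}$, so it has the same governor
under $\pi_a$ as under $\pi$. Hence $S_{\ge a}\subseteq S(\pi_a)$.

Choose $Y_1$ and $Y_2$ by placing each vertex of $B$ in each of the two sets
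independently with probability $1/r$. A vertex $u$ lies in
$\Gamma(Y_1)\cap\Gamma(Y_2)$ with probability $(1-(1-1/r)^{d_B(u)})^2$. This is at
most $\min\{1,d_B(u)^2/r^2\}$, and it is at least $(1-1/e)^2>1/3$ if $d_B(u)\ge r$.
Inequality~\eqref{eq:fair} holds for $\pi_a$ and for every outcome. Taking
expectations and multiplying by $3$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Set $m=256K$. We bound the number of adjacent pairs in $S\times U$ that are not
good.

\paragraph{Crowded vertices.}
Apply Claim~\ref{cl:mix} with $B=S_{\ge a}$ and $r=m$. We have
$\min\{1,d^2/m^2\}\le d/m$ for $d\ge0$, as well as $\sum_ud_B(u)\le D|B|$ and
$X\le K$. So the number of crowded vertices of level $a$ is at most
$12K|S_{\ge a}|/m+3X|Z_{\ge a}|$. Each of them is in fewer than $2a$ pairs.
Moreover, $\sum_{a\in\cA}a|S_{\ge a}|\le\sum_{u\in S}2\lev(u)\le2Q$. The number of
pairs with a crowded vertex is therefore at most
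\[
48KQ/m+12X\zeta .
\]

\paragraph{Overloaded clients.}
Let $B$ be the set of overloaded clients, so that $|B|\le Q/m$. Since
$B\subseteq U$, a vertex $u\in S$ with $d_B(u)\ge a$, where $a\in\cA$, belongs to
$S_{\ge a}$. The number of pairs with an overloaded client is thus
\[
\sum_{u\in S}d_B(u)\le\sum_{a\in\cA}a\,|\{u\in S_{\ge a}:d_B(u)\ge a\}| .
\]
Apply Claim~\ref{cl:mix} with $r=a$ to each term. For every $d\ge0$, summing two
geometric series gives $\sum_{a\in\cA}\min\{a,d^2/a\}\le4d$. The right-hand side is
therefore at most
\[
24pD|B|+6(b+1)X|B|+6X\zeta\le30KQ/m+6X\zeta .
\]

Since $78K/m\le1/3$, there are at least $2Q/3-18X\zeta$ good pairs. We add the
output of Lemma~\ref{lem:luby} to $I$. Its members are live, so $I$ remains
independent. By~\eqref{eq:Q}, the number of clients that are removed is at least
\[
\frac{K|U|/3-2p\Lambda/3-18X\zeta}{2304K}\ge
2^{-13}|U|-\frac{\Lambda}{D}-\frac{X\zeta}{K}.
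\]
The running time follows from $\log m=O(\kappa+\log L)$.
\end{proof}

\subsection{Combining the Phases}

\begin{proof}[Proof of Theorem~\ref{thm:halve}]
Suppose first that $D<K_0$. In each phase we apply Lemma~\ref{lem:luby} with
$m=D+1$, taking $S$ to be the set of all candidates. Every adjacent pair is good,
so by~\eqref{eq:total} at least $|U|/36$ clients are removed. Hence $O(t)$ phases
of $\Ot(\kappa^2)$ rounds each suffice.

Now suppose that $D\ge K_0$. We compute the colorings of
Theorem~\ref{thm:sampler} once, and then perform $\lceil t/\kappa\rceil$
\emph{runs}. A run starts by applying Lemma~\ref{lem:leaders} to the current set
of clients, for all $a\in\cA$ in parallel. It then performs $2^{13}(\kappa+1)$
phases of Lemma~\ref{lem:phase} with the resulting sets $Z_a$.

Let $M$ be the number of clients at the start of a run. A candidate that has level
$a$ in some phase of the run had at least $a$ neighboring clients at its start.
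Hence, in every phase of the run,
\[
\Lambda\le\sum_{a\in\cA}2a\cdot\frac{2^{-2\kappa}DM}{a}\le2(b+1)2^{-2\kappa}DM,
\qquad \zeta\le(b+1)2^\kappa M .
\]
As $K\ge2^{3\kappa}X$, we get $\Lambda/D+X\zeta/K\le3(b+1)2^{-2\kappa}M$. The
number of clients at the end of the run is therefore at most
\[
e^{-(\kappa+1)}M+2^{13}\cdot3(b+1)2^{-2\kappa}M\le2^{-\kappa}M,
\]
where we used $2^\kappa\ge2^{16}(b+1)$. After all runs, the number of clients has
dropped by a factor of at least $2^t$.

The colorings take $\Ot(1+L/\kappa)$ rounds, and each run takes
$\Ot(b+\kappa^3)=\Ot(b)$ rounds. The total is $\Ot(L/\kappa+tb/\kappa+b)$, as
claimed.
\end{proof}

\section{Maximal Independent Set}\label{sec:mis}

We now apply Theorem~\ref{thm:halve} to all degree scales simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil L/b\rceil+b$, so that $t\ge b+1\ge 2$. The algorithm builds an
independent set in $10b+1$ \emph{epochs}. At the start of an epoch, let $G'$ be
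the graph induced by the vertices that are neither in this set nor adjacent to it.
A vertex has \emph{class} $j\in\{0,\dots,b\}$ if its degree in $G'$ lies in
$(2^{j-1},2^j]$. Isolated vertices have no class. Let $U_j$ be the set of vertices
of class $j$ that have no vertex of a higher class within distance $3$ in $G'$. Let
$H_j$ be the subgraph of $G'$ induced by $U_j$ and its neighbors.

All vertices of $H_j$ have class at most $j$, so $H_j$ has maximum degree at most
$2^j$. The vertices of $U_j$ have the same degree in $H_j$ as in $G'$. We apply
Theorem~\ref{thm:halve} to $H_j$, $U_j$, $D=2^j$ and $t$, for all $j$ in parallel.
For $i\ne j$, the sets $U_i$ and $U_j$ are at distance at least $4$ in $G'$. So
$H_i$ and $H_j$ are disjoint and no edge joins them, and we may add all the outputs
to the independent set.

Let $n_j$ and $n'_j$ be the number of vertices of class $j$ before and after the
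epoch. Consider a vertex that has class $j$ after the epoch. Degrees do not
increase, so its class before the epoch was at least $j$. Hence it either belonged
to $U_j$, or was within distance $3$ of a vertex of class greater than $j$
(possibly itself). By Theorem~\ref{thm:halve}, there are at most $2^{-t}n_j$
vertices of the first kind. A ball of radius $3$ has at most $2\Delta^3$ vertices,
and so
\[
n'_j\le2^{-t}n_j+2\Delta^3\sum_{i>j}n_i .
\]
Let $W=2^{t+2}\Delta^3$ and $\Phi=\sum_jW^jn_j$. Since
$\sum_{j<i}W^j\le2W^{i-1}$,
\[
\sum_jW^jn'_j\le2^{-t}\Phi+4\Delta^3\sum_iW^{i-1}n_i=2^{1-t}\Phi\le2^{-t/2}\Phi .
\]
Initially $\Phi\le NW^b\le2^{5bt}$, because $L\le bt$ and $\log W\le t+2+3b\le4t$.
After $10b+1$ epochs we thus have $\Phi<1$, which means that all remaining vertices
are isolated. Adding them gives an MIS.

The number of rounds is
\[
O(b)\cdot\Ot\big(b^{-1/3}L+t\,b^{2/3}+b\big)=\Ot\big(b^{2/3}(L+b^2)\big).\qedhere
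\]
\end{proof}

\subsection{Discussion}

The exponent $2/3$ balances $b$ computations of the sampler, at about
$(\log n)/\kappa$ rounds each, against $\log n$ phases, at about $\kappa^2$ rounds
each. The sampler has to be recomputed because the right-hand side
of~\eqref{eq:fair} also counts deleted vertices. This costs only a constant factor
while the degrees of the clients stay within a constant factor of $D$, but it costs
more once they fall further. It would be interesting to find a sampler that
survives both an arbitrary decrease in the number of vertices and a polynomial
decrease in their degrees. Such a sampler would be a natural step towards a
deterministic $\Ot(\log n)$-round algorithm for all graphs.

\begin{thebibliography}{99}

\bibitem{ABI86}
Noga Alon, L\'aszl\'o Babai, and Alon Itai.
A fast and simple randomized parallel algorithm for the maximal independent set problem.
\emph{J. Algorithms}, 7(4):567--583, 1986.

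\bibitem{AP90}
Baruch Awerbuch and David Peleg.
Sparse partitions.
In \emph{FOCS}, pages 503--513, 1990.

\bibitem{BBHORS21}
Alkida Balliu, Sebastian Brandt, Juho Hirvonen, Dennis Olivetti, Mika\"el Rabie, and Jukka Suomela.
Lower bounds for maximal matchings and maximal independent sets.
\emph{J. ACM}, 68(5), 2021.

\bibitem{BEK14}
Leonid Barenboim, Michael Elkin, and Fabian Kuhn.
Distributed $(\Delta+1)$-coloring in linear (in $\Delta$) time.
\emph{SIAM J. Comput.}, 43(1):72--95, 2014.

\bibitem{BEPS16}
Leonid Barenboim, Michael Elkin, Seth Pettie, and Johannes Schneider.
The locality of distributed symmetry breaking.
\emph{J. ACM}, 63(3), 2016.

\bibitem{BLS26}
Sebastian Brandt, Rustam Latypov, and Philipp Schneider.
Deterministic distributed maximal matching in nearly-logarithmic time.
arXiv:2612.43798.

\bibitem{FGGKR23}
Salwa Faour, Mohsen Ghaffari, Christoph Grunau, Fabian Kuhn, and V\'aclav Rozho\v{n}.
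Local distributed rounding: Generalized to MIS, matching, set cover, and beyond.
In \emph{SODA}, 2023.

\bibitem{GG23}
Mohsen Ghaffari and Christoph Grunau.
Faster deterministic distributed MIS and approximate matching.
In \emph{STOC}, 2023.

\bibitem{GG24}
Mohsen Ghaffari and Christoph Grunau.
Near-optimal deterministic network decomposition and ruling set, and improved MIS.
In \emph{FOCS}, 2024. arXiv:2410.19516.

\bibitem{KS26}
Seri Khoury and Aaron Schild.
No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model.
arXiv:2610.18215, 2026.

\bibitem{KW82}
Daniel J. Kleitman and Kenneth J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41(2):167--172, 1982.

\bibitem{Lin92}
Nathan Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 21(1):193--201, 1992.

\bibitem{Lub86}
Michael Luby.
A simple parallel algorithm for the maximal independent set problem.
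\emph{SIAM J. Comput.}, 15(4):1036--1053, 1986.

\bibitem{PS96}
Alessandro Panconesi and Aravind Srinivasan.
On the complexity of distributed network decomposition.
\emph{J. Algorithms}, 20(2):356--374, 1996.

\bibitem{RG20}
V\'aclav Rozho\v{n} and Mohsen Ghaffari.
Polylogarithmic-time deterministic network decomposition and distributed derandomization.
In \emph{STOC}, pages 350--363, 2020.

\end{thebibliography}

\end{document}
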